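\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremprime}{Theorem 1$'$}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bV}{\overline{\mathcal{V}}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the asymptotics for fourth order systems]{A short proof of the asymptotics for singular solutions to conformally invariant fourth order systems}
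\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Andrade and do \'O that positive superharmonic singular solutions to the critical biharmonic Gross--Pitaevskii system are asymptotic to Emden--Fowler solutions. The proof needs no Liouville theorem, no classification of global singular solutions and no spectral theory. One moving spheres lemma and one Wronskian identity reduce the system to a perturbed scalar ODE. A solution to this ODE is almost even about each of its critical points, and composing two reflections shows that it converges to a periodic solution. We obtain the optimal remainder $\cO(|x|)$, as well as the refined expansion by deformed Emden--Fowler solutions.
\end{abstract}

\maketitle

\begin{center}
\footnotesize
\tableofcontents
\end{center}

\section{Description of the results}\label{sec:intro}

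Let $n\geqslant5$ and $p\geqslant1$, and write $B_r^*=B_r(0)\setminus\{0\}\subset\R^n$. We consider $C^4$ solutions $\cU=(u_1,\dots,u_p)$ to
\begin{equation}\label{system}\tag{$\mathcal{S}_p$}
\Delta^2u_i=f_i(\cU):=c(n)|\cU|^{q-1}u_i\quad\text{in}\quad B_1^*,
\end{equation}
where $q=\frac{n+4}{n-4}$ and $c(n)=n(n-4)(n^2-4)/16$. A solution is \emph{strongly positive} if $u_i>0$ for all $i$, \emph{superharmonic} if $-\Delta u_i\geqslant0$ for all $i$, and \emph{singular} if it is unbounded near the origin.

Set $\gamma=(n-4)/2$, so that $(q-1)\gamma=4$. The models at the origin come from the ODE
\begin{equation}\label{ode}
Lw:=w^{(4)}-K_2w''+K_0w=c(n)w^q,\qquad K_2=\gamma^2+(\gamma+2)^2,\quad K_0=\gamma^2(\gamma+2)^2,
\end{equation}
whose only positive constant solution is $a_0=(K_0/c(n))^{1/(q-1)}$. Let $w$ be a positive periodic solution to \eqref{ode}, possibly constant, and let $\Lambda\in\R^p$ be a unit vector with positive entries. The associated \emph{Emden--Fowler solution} and its \emph{deformation} by $x_0\in\R^n$ are
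\begin{align}
\cU_{a,T}(x)&=\Lambda|x|^{-\gamma}w(-\ln|x|),\nonumber\\
\cU_{a,T,x_0}(x)&=\Lambda|x|^{-\gamma}\big|\theta-|x|x_0\big|^{-\gamma}\,w\big(-\ln|x|+\ln\big|\theta-|x|x_0\big|\big),\qquad\theta=x/|x|.\label{deformed}
\end{align}
The labels $a,T$ refer to the following result of R. L. Frank and T. K\"onig \cite[Theorem~1]{FK}. We use it only to give $w$ a name.

\begin{theoremA}
For each $a\in(0,a_0]$, equation \eqref{ode} has a unique periodic solution $v_a$ with $v_a(0)=\min v_a=a$. Every positive periodic solution has the form $w=v_a(\cdot+T)$.
\end{theoremA}

Our purpose is to give short, self-contained proofs of the two main results of J. H. Andrade and J. M. do \'O \cite{AdO}. Both formulas below are understood componentwise.

\begin{theorem}\label{thm}
If $\cU$ is a strongly positive, superharmonic and singular solution to \eqref{system}, then, for some Emden--Fowler solution $\cU_{a,T}$,
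\[
\cU(x)=(1+\cO(|x|))\,\cU_{a,T}(x)\quad\text{as}\quad x\to0.
\]
\end{theorem}

\begin{theoremprime}
In the situation of Theorem~\ref{thm}, there are $x_0\in\R^n$ and $\beta_1>1$ for which
\[
\cU(x)=(1+\cO(|x|^{\beta_1}))\,\cU_{a,T,x_0}(x)\quad\text{as}\quad x\to0.
\]
\end{theoremprime}

\begin{remark}
In \cite[Theorem~1]{AdO} it is assumed that $-\Delta u_i>0$ and $|\cU(x)|\to\infty$, and the remainder is $\cO(|x|^{\beta_0})$ for some $\beta_0\in(0,1)$. Theorem~\ref{thm} contains that statement. Its exponent $1$ cannot be improved (see Section~\ref{sec:final}).
\end{remark}

Let us recall the earlier work. For the Yamabe equation, convergence to a Fowler solution is due to L. A. Caffarelli, B. Gidas and J. Spruck \cite{CGS}, who proved asymptotic symmetry and then studied the ODE satisfied by the spherical average. N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen \cite{KMPS} gave a proof through Jacobi fields and found the next term. Second order systems are treated in \cite{CdOS,GKS}.

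In order four and for $p=1$, T. Jin and J. Xiong \cite{JX} proved asymptotic symmetry and two-sided bounds by a blow-up analysis for integral equations, and J. Ratzkin \cite{R} derived the asymptotics from their bounds by the method of \cite{KMPS}. The proof for systems in \cite{AdO} has the same architecture. It combines the classification of regular and singular global solutions \cite{Lin,FK,AdO2}, a blow-up argument, Floquet and Fredholm theory for the linearized operator, and Simon's slide back iteration. Recently, T. K\"onig \cite{K} determined the Jacobi fields of subexponential growth for the scalar equation of any even order by comparison arguments, which gives a more direct approach to the linear part of this scheme.

The proof given here uses none of these four ingredients. From outside we take only standard facts about the Kelvin transform, B\^ocher's theorem and interior $L^s$ estimates. We return to the plan of \cite{CGS}, and write
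\[
\cV(t,\theta)=(v_1,\dots,v_p)=e^{-\gamma t}\cU(e^{-t}\theta),
\]
with a bar for the average over $\theta\in\mathbb S^{n-1}$. Theorem~\ref{thm} splits into a reduction to one scalar ODE and a statement about that ODE.

\begin{proposition}\label{prop:reduction}
Let $\cU$ be as in Theorem~\ref{thm}. There is a unit vector $\Lambda$ with positive entries such that $v=\Lambda\cdot\bV$ satisfies, for large $t$ and every $\beta\in(0,2)$,
\begin{equation}\label{perturbed}
v\geqslant1/C,\qquad v+|v'|+|v''|+|v'''|\leqslant C,\qquad Lv=c(n)v^q+\cO(e^{-\beta t}).
\end{equation}
Moreover, $\cV=\bV+\cO(e^{-t})$ and $\bV=\Lambda v+\cO(e^{-\beta t})$.
\end{proposition}

\begin{proposition}\label{prop:convergence}
If $v\in C^4([t_0,\infty))$ satisfies \eqref{perturbed} for some $\beta\in(0,2)$, then $v=w+\cO(e^{-\beta t})$ for a positive periodic solution $w$ to \eqref{ode}.
\end{proposition}

Three observations keep the proofs short.

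The first concerns the moving spheres, which we use in the integral form of \cite{Li,JX}. The positive regular part of $u_i$ turns the weak comparison inequality into a uniformly strict one, so that no estimates near the sphere are needed. The resulting gradient bound (for such bounds, see \cite[Section~2.1]{LN}) gives both the upper estimate and the asymptotic symmetry, without passing to a limit.

The second is that the conserved Wronskian of two components forces their ratio to converge. A related invariant for second order systems appears in \cite{GKS}. The lower estimate then follows from the scalar Pohozaev argument at a neck, as in \cite{KMPS,JX}.

The third is that the periodicity proof in \cite{FK} is stable under perturbation. That proof shows, by a uniqueness theorem of J. B. van den Berg \cite{vdB}, that bounded solutions to \eqref{ode} are even about their critical points. A quantitative version applies to \eqref{perturbed}, and it produces the period, the phase and the rate at once.

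Section~\ref{sec:prelim} collects some identities, and Section~\ref{sec:linear} contains two lemmas on linear ODEs. Proposition~\ref{prop:reduction} is proved in Section~\ref{sec:estimates}. Proposition~\ref{prop:convergence} and both theorems are proved in Section~\ref{sec:asymptotics}.

\section{Preliminaries}\label{sec:prelim}

Constants $C$ may depend on the solution and change from line to line. Inequalities between vectors are componentwise.

\subsection{Kelvin transform}
Let $\cI F(y)=\kappa_n\int_{\R^n}|y-z|^{4-n}F(z)\ud z$, where $\kappa_n>0$ is such that $\Delta^2\cI F=F$. Given a ball $B_\mu(x)$, put $y^*=x+\mu^2(y-x)/|y-x|^2$ and
\[
u_{x,\mu}(y)=\Big(\frac{\mu}{|y-x|}\Big)^{n-4}u(y^*),\qquad F^*(y)=\Big(\frac{\mu}{|y-x|}\Big)^{n+4}F(y^*).
\]
Then $f_i(\cU)^*=f_i(\cU_{x,\mu})$. The substitution $z\mapsto z^*$ in the integral over $B_\mu(x)$ gives the identity \cite[p.~162]{Li}
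\[
\big(\cI F-(\cI F)_{x,\mu}\big)(y)=\kappa_n\int_{|z-x|>\mu}\Big[|y-z|^{4-n}-\Big(\frac{|y-x|\,|y^*-z|}{\mu}\Big)^{4-n}\Big](F-F^*)(z)\ud z.
\]
The bracket is positive when $|y-x|>\mu$, because
\[
|y-x|^2|y^*-z|^2-\mu^2|y-z|^2=(|y-x|^2-\mu^2)(|z-x|^2-\mu^2).
\]
Hence, for $F\geqslant0$,
\begin{equation}\label{monotone}
F\geqslant F^*\ \text{ outside }B_\mu(x)\quad\Longrightarrow\quad\cI F\geqslant(\cI F)_{x,\mu}\ \text{ outside }B_\mu(x).
\end{equation}
We also set $D_xu(y)=u(y)+\gamma^{-1}(y-x)\cdot\nabla u(y)$. If $y=x+s\theta$ with $|\theta|=1$ and $s>\mu$, and $u$ is $C^1$ near the segment $[y^*,y]$, then
\begin{equation}\label{segment}
s^\gamma(u-u_{x,\mu})(y)=\int_{\mu^2/s}^{s}D_xu(x+\sigma\theta)\,\gamma\sigma^{\gamma-1}\ud\sigma,
\end{equation}
since the integrand is the derivative of $\sigma^\gamma u(x+\sigma\theta)$.

\subsection{Cylindrical transformation}
In the variables $(t,\theta)$, system \eqref{system} reads
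\begin{equation}\label{cylinder}
P\cV=f(\cV),\qquad P=\partial_t^4-\cA\partial_t^2+\cB^2,\quad\cA=K_2-2\Delta_\theta,\quad\cB=\gamma(\gamma+2)-\Delta_\theta.
\end{equation}
On spherical harmonics of degree $j$, the operator $P$ acts as $L_{\gamma+j}$, where
\[
L_m=(m^2-\partial_t^2)\big((m+2)^2-\partial_t^2\big).
\]
In particular, $L_\gamma=L$. The \emph{Wronskian} of $L_m$ is
\[
W_m(\phi,\psi)=\phi'''\psi-\phi''\psi'+\phi'\psi''-\phi\psi'''-\big(m^2+(m+2)^2\big)(\phi'\psi-\phi\psi').
\]
It is antisymmetric, and $W_m(\phi,\psi)'=\psi L_m\phi-\phi L_m\psi$.

\subsection{Pohozaev and Wronskian invariants}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb S^{n-1})$ with the normalized measure, and let primes denote $t$-derivatives. For a solution to \eqref{cylinder}, define
\begin{align*}
\mathcal P&=-\langle\cV''',\cV'\rangle+\tfrac12\|\cV''\|^2+\tfrac12\langle\cA\cV',\cV'\rangle-\tfrac12\|\cB\cV\|^2+\tfrac{c(n)}{q+1}\overline{|\cV|^{q+1}},\\
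\Omega_{ij}&=\langle v_i''',v_j\rangle-\langle v_i'',v_j'\rangle+\langle v_i',v_j''\rangle-\langle v_i,v_j'''\rangle-\langle\cA v_i',v_j\rangle+\langle v_i,\cA v_j'\rangle.
\end{align*}
Both are independent of $t$. Indeed, $\mathcal P'=\langle f(\cV)-P\cV,\cV'\rangle=0$, and $\Omega_{ij}'=\langle Pv_i,v_j\rangle-\langle v_i,Pv_j\rangle=0$ because $f_i(\cV)v_j=f_j(\cV)v_i$.

\section{Linear analysis}\label{sec:linear}

\subsection{The ratio of two positive functions}
The first lemma will decouple the system. It requires no positive lower bound on the functions involved.

\begin{lemma}\label{lm:ratio}
Let $m>0$ and $0<\beta<\alpha\leqslant2$. Let $\phi$ be a bounded positive $C^3$ function on a half-line such that, as $t\to\infty$,
\begin{equation}\label{admissible}
|\phi'|\leqslant(m+o(1))\phi,\qquad\phi''\leqslant(m^2+o(1))\phi,\qquad|\phi''|+|\phi'''|\leqslant C\phi,
\end{equation}
and let $\psi$ be another such function. Suppose that $W_m(\phi,\psi)=\Omega+\cO(e^{-\alpha t}\phi\psi)$ for a constant $\Omega$. Then there is $\ell>0$ such that
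\[
\frac\phi\psi=\ell+\cO(e^{-\beta t}),\qquad\frac{\phi'}\phi-\frac{\psi'}\psi\to0,\qquad\frac{\phi''}\phi-\frac{\psi''}\psi\to0.
\]
\end{lemma}

\begin{proof}
Consider the bounded functions
\[
X=\frac{\phi'}\phi-\frac{\psi'}\psi,\quad Y=\frac{\phi''}\phi-\frac{\psi''}\psi,\quad\sigma=\frac{\phi'}\phi+\frac{\psi'}\psi,\quad k=m^2+(m+2)^2-\frac{\phi''}\phi-\frac{\psi''}\psi,\quad g=\frac{W_m(\phi,\psi)}{\phi\psi}.
\]
Differentiation gives
\begin{equation}\label{planar}
X'=Y-\sigma X,\qquad Y'=kX+g.
\end{equation}
Exchanging $\phi$ and $\psi$ if necessary, we assume $\Omega\geqslant0$, so that $g\geqslant-Ce^{-\alpha t}$. For $\eps>0$, the weight $\eta=(e^{-\beta t}+\eps e^{\beta t})^{-1}$ satisfies $|\eta'|\leqslant\beta\eta$ and $\eta''\leqslant\beta^2\eta$. By \eqref{planar},
\begin{equation}\label{weighted}
(\eta Y-\eta'X)'=(k\eta+\sigma\eta'-\eta'')X+\eta g.
\end{equation}
By \eqref{admissible} and $\beta<2$, there are $t_0$ and $c_1>0$, independent of $\eps$, such that
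\[
k\eta+\sigma\eta'-\eta''\geqslant(4m+4-2m\beta-\beta^2-o(1))\eta\geqslant c_1\eta\quad\text{for}\quad t\geqslant t_0.
\]

Integrate \eqref{weighted} over each component of $\{t>t_0:X(t)>0\}$. At a finite endpoint other than $t_0$ we have $X=0$ and $Y=X'$, which is nonnegative at a left endpoint and nonpositive at a right one. There is no contribution from infinity. Thus all boundary terms are nonpositive, except possibly the one at $t_0$. Summing, we get
\[
c_1\int_{t_0}^\infty\eta X_+\ud t\leqslant C+C\int_{t_0}^\infty e^{(\beta-\alpha)t}\ud t,
\]
and $\eps\to0$ shows that $e^{\beta t}X_+$ is integrable.

Suppose that $\Omega>0$. Since $g$ is bounded, $\phi\psi$ is then bounded away from zero, and so $\ln(\phi/\psi)$ is bounded. Its derivative is $X$, and $X_+$ is integrable, so $X$ is integrable. As $g\geqslant1/C$ for large $t$, \eqref{planar} gives $Y\to\infty$, which is false.

Hence $\Omega=0$, and by symmetry $e^{\beta t}|X|$ is integrable. This proves the first assertion. Being Lipschitz and integrable, $X$ tends to zero. Finally, $Y'$ is integrable, so $Y$ and $X'=Y-\sigma X$ have a common limit, which must be zero.
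\end{proof}

\subsection{Growth away from a triple zero}
The second lemma is a quantitative form of the comparison argument in \cite{vdB} and \cite[Appendix]{FK}.

\begin{lemma}\label{lm:growth}
Let $R\geqslant1$ and $L\phi=b\phi+g$ on $[0,R]$, where $b,g$ are continuous and $b\geqslant0$. If $\phi(0)=\phi'(0)=\phi''(0)=0$, then
\[
|\phi'''(0)|\leqslant C(n)e^{-(\gamma+2)R}|\phi(R)|+\int_0^Re^{-(\gamma+2)s}|g(s)|\ud s.
\]
\end{lemma}

\begin{proof}
Let $E$ be the convolution on $[0,\infty)$ of the four functions $e^{\pm\gamma s}$ and $e^{\pm(\gamma+2)s}$. Variation of constants gives
\[
\phi(s)=\phi'''(0)E(s)+\int_0^sE(s-\sigma)(b\phi+g)(\sigma)\ud\sigma.
\]
The function $e^{-(\gamma+2)s}E(s)$ is a primitive of a positive function, hence increasing. Therefore $0\leqslant E(s-\sigma)\leqslant e^{-(\gamma+2)\sigma}E(s)$ and $E(R)\geqslant e^{(\gamma+2)R}/C(n)$.

After a change of sign, we may assume that $d=\phi'''(0)-\int_0^Re^{-(\gamma+2)s}|g|\ud s>0$, as otherwise there is nothing to prove. Then $\phi(s)>0$ for small $s>0$, and $\phi(s)\geqslant dE(s)$ as long as $\phi\geqslant0$ on $[0,s]$. So $\phi$ has no zero in $(0,R]$, and $\phi(R)\geqslant dE(R)$.
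\end{proof}

\section{Qualitative properties and a priori estimates}\label{sec:estimates}

In this section, $\cU$ is as in Theorem~\ref{thm}.

\subsection{Integral representation}
For $p=1$, the following representation is in \cite[Section~2]{JX}.

\begin{lemma}\label{lm:representation}
There are $0<\rho<r<1$, $\delta>0$ and $h_i\in C^\infty(B_r)$ such that $f_i(\cU)\in L^1(B_r)$ and
\begin{equation}\label{representation}
u_i=\cI\big(\chi_{B_r}f_i(\cU)\big)+h_i\quad\text{in }B_r^*,\qquad h_i-2\rho\gamma^{-1}|\nabla h_i|\geqslant2\delta\quad\text{in }B_\rho.
\end{equation}
\end{lemma}

\begin{proof}
We use B\^ocher's theorem in the form given in \cite{BL}: if $u\in C^2(B_1^*)$ and $g=-\Delta u$ are nonnegative, then $u,g\in L^1_{\rm loc}(B_1)$, and $-\Delta u-g$ is a nonnegative multiple of the Dirac mass in $\mathcal D'(B_1)$. Applied to $u_i$ and to $-\Delta u_i$, it shows that $f_i(\cU)\in L^1_{\rm loc}(B_1)$ and that, for $r\leqslant1/2$,
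\[
u_i=\cI\big(\chi_{B_r}f_i(\cU)\big)+b_1|y|^{4-n}+b_2|y|^{2-n}+h_i^r,
\]
where $b_1,b_2\geqslant0$ and $h_i^r$ is biharmonic in $B_r$. Since $c(n)u_i^q\leqslant f_i(\cU)$ is integrable near the origin and $q(n-4)>n$, we have $b_1=b_2=0$.

We claim that $h_i^r(0)>0$ for small $r$. This is clear from
\[
h_i^r(0)=h_i^{1/2}(0)+\kappa_n\int_{B_{1/2}\setminus B_r}|z|^{4-n}f_i(\cU)\ud z
\]
if the integral diverges as $r\to0$. Suppose that it converges. The mean of the superharmonic function $|\cdot-z|^{4-n}$ over $\partial B_\eps$ is at most $|z|^{4-n}$. Averaging $u_i$ over $\partial B_\eps$ and letting $\eps\to0$, we find
\[
h_i^r(0)\geqslant\inf_{B_{1/2}^*}u_i-\kappa_n\int_{B_r}|z|^{4-n}f_i(\cU)\ud z.
\]
The infimum is positive by the minimum principle, and the claim follows. Fix such an $r$ for all $i$, and choose $\delta$ and $\rho$ by continuity.
\end{proof}

\subsection{Moving spheres and the upper bound}

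\begin{lemma}\label{lm:spheres}
There is $\eps_0>0$ with the following property. If $0<\lambda<|x|<\rho/4$ and $\lambda^{n-4}|\cU|\leqslant\eps_0$ in $B_{\lambda/2}(x)$, then
\[
\mathbf e\cdot\nabla\ln u_i(x+\lambda\mathbf e)\geqslant-\gamma/\lambda\quad\text{for all }i\text{ and all unit vectors }\mathbf e.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_\mu=\{y\in B_\rho^*:|y-x|>\mu\}$, and let $S$ be the set of $\mu\in[0,\lambda]$ such that $\cU_{x,\mu}\leqslant\cU$ in $\Sigma_\mu$, with the convention $\cU_{x,0}=0$. This set is closed and contains $0$.

\medskip
\noindent{\bf Claim 1:} If $\mu\in S$, then $D_xu_i\geqslant\delta$ on $\{|y-x|=\mu\}$, and
\begin{equation}\label{strict}
u_i(y)-(u_i)_{x,\mu}(y)\geqslant\delta\Big(1-\frac{\mu^{n-4}}{|y-x|^{n-4}}\Big)\quad\text{in}\quad\Sigma_\mu.
\end{equation}

For $\mu=0$ both assertions follow from $u_i\geqslant h_i\geqslant2\delta$. For $\mu>0$, put
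\[
F_0=\chi_{\R^n\setminus B_\rho}f_i(\cU_{x,\mu}),\qquad F=\chi_{B_r}f_i(\cU)+F_0,\qquad\text{so that}\qquad u_i=\cI F+(h_i-\cI F_0).
\]
Outside $B_\mu(x)$ we have $F^*=f_i(\cU_{x,\mu})\leqslant F$. In $\Sigma_\mu$ this holds because $f_i$ is nondecreasing in each variable, and outside $B_\rho$ it holds by the choice of $F_0$. So $\cI F\geqslant(\cI F)_{x,\mu}$ in $\Sigma_\mu$, by \eqref{monotone}.

If $|z|\geqslant\rho$, then $z^*\in B_{\lambda/2}(x)$, and hence $F_0(z)\leqslant C\eps_0^q|z|^{-n-4}$. Thus $\|\cI F_0\|_{C^1(B_\rho)}\leqslant C(n,\rho)\eps_0^q$. For $\eps_0=\eps_0(n,\rho,\delta)$ small, \eqref{representation} gives $D_x(h_i-\cI F_0)\geqslant\delta$ in $B_\rho$. Applying \eqref{segment} to $h_i-\cI F_0$, we obtain \eqref{strict}. Finally, divide \eqref{strict} by $|y-x|-\mu$, let $|y-x|\downarrow\mu$ and use \eqref{segment} for $u_i$. This gives $D_xu_i\geqslant\delta$ on the sphere.

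\medskip
\noindent{\bf Claim 2:} $S$ is open in $[0,\lambda]$.

Let $\mu\in S$. By Claim 1, there is $\eta>0$ such that the set $\{y:||y-x|-\mu|<2\eta\}$ lies in $B_\rho^*$ and all $D_xu_i$ are positive on it. For $\mu'$ close to $\mu$, \eqref{segment} then gives $\cU_{x,\mu'}\leqslant\cU$ where $\mu'<|y-x|\leqslant\mu+\eta$. Where $|y-x|\geqslant\mu+\eta$, the right-hand side of \eqref{strict} has a positive lower bound, and $\cU_{x,\mu'}\to\cU_{x,\mu}$ uniformly as $\mu'\to\mu$. So $\mu'\in S$.

\medskip
Therefore $\lambda\in S$, and $D_xu_i>0$ on $\partial B_\lambda(x)$, which is the desired inequality.
\end{proof}

\begin{lemma}\label{lm:upper}
We have $|\cU(y)|\leqslant C(n)|y|^{-\gamma}$ near the origin.
\end{lemma}

\begin{proof}
Let $A=A(n)$ be a large constant, and let $y_0\neq0$ be close to the origin. Put $d(y)=|y_0|/2-|y-y_0|$, let $\xi$ maximize $d^\gamma|\cU|$ on $\{d\geqslant0\}$, and set $M=|\cU(\xi)|$. Then $|\cU|\leqslant2^\gamma M$ in $B_{d(\xi)/2}(\xi)$. Define $\lambda$ by $\lambda^\gamma M=A$, and suppose that $\lambda<d(\xi)/6$.

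For $x\in B_{2\lambda}(\xi)$ we have $\overline B_\lambda(x)\subset B_{d(\xi)/2}(\xi)$, and on this ball
\[
\lambda^{n-4}|\cU|\leqslant2^\gamma A\lambda^\gamma\leqslant A|y_0|^\gamma\leqslant\eps_0.
\]
Lemma~\ref{lm:spheres} applies to all these centers, and gives $|\nabla\ln u_i|\leqslant\gamma/\lambda$ in $B_\lambda(\xi)$. So $\cU\geqslant e^{-\gamma}\cU(\xi)$ there. By \eqref{representation},
\[
u_i(\xi)\geqslant\cI\big(\chi_{B_\lambda(\xi)}f_i(\cU)\big)(\xi)\geqslant c_1(n)\lambda^4M^{4/\gamma}u_i(\xi)=c_1(n)A^{4/\gamma}u_i(\xi)
\]
with $c_1(n)>0$, which is false for large $A$. Hence $d(\xi)\leqslant6\lambda$, and $(|y_0|/2)^\gamma|\cU(y_0)|\leqslant d(\xi)^\gamma M\leqslant6^\gamma A$.
\end{proof}

\subsection{Asymptotic radial symmetry and decoupling}

\begin{lemma}\label{lm:symmetry}
For large $t$, each $\bar v_i$ is bounded and satisfies \eqref{admissible} with $m=\gamma$. Moreover,
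\begin{equation}\label{symmetry}
|\nabla_{t,\theta}^j(v_i-\bar v_i)|\leqslant Ce^{-t}\bar v_i\quad\text{for}\quad0\leqslant j\leqslant3.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:upper}, $\cV$ is bounded for large $t$. The same lemma gives $\lambda^{n-4}|\cU|\leqslant C|x|^\gamma$ in $B_{\lambda/2}(x)$ when $\lambda<|x|$ and $x$ is small. So there is $\lambda_0>0$ such that Lemma~\ref{lm:spheres} applies whenever $\lambda<|x|<2\lambda_0$. Given $0<|y|<\lambda_0$, we use it with $x=y-\lambda\mathbf e$ and the three choices
\[
\mathbf e\perp y,\ \ \lambda=\lambda_0;\qquad\mathbf e=-y/|y|,\ \ \lambda=\lambda_0;\qquad\mathbf e=y/|y|,\ \ \lambda\uparrow|y|/2.
\]
They show that the tangential gradient of $\ln u_i$ is at most $\gamma/\lambda_0$, and that its radial derivative lies between $-2\gamma/|y|$ and $\gamma/\lambda_0$. Consequently,
\[
|\nabla_\theta\ln v_i|\leqslant Ce^{-t},\qquad|\partial_t\ln v_i|\leqslant\gamma+Ce^{-t}.
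\]
In particular, $v_i=(1+\cO(e^{-t}))\bar v_i$, the first condition in \eqref{admissible} holds, and the values of $\bar v_i$ on $[t-1,t+1]$ are comparable. By \eqref{cylinder},
\[
Pv_i=\cO(\bar v_i),\qquad P(v_i-\bar v_i)=f_i(\cV)-\overline{f_i(\cV)}=\cO(e^{-t}\bar v_i).
\]
Interior $W^{4,s}$ estimates with $s>n$ now give \eqref{symmetry} and the third condition in \eqref{admissible}.

Finally, $z=\gamma^2\bar v_i-\bar v_i''$ is bounded and satisfies $(\gamma+2)^2z-z''=L\bar v_i>0$. The maximum principle on a half-line gives $z\geqslant-Ce^{-(\gamma+2)t}$. Since $\bar v_i\geqslant\delta e^{-\gamma t}$ by \eqref{representation}, the second condition follows.
\end{proof}

Fix $\beta\in(0,2)$. In $\Omega_{ij}$, the cross terms between the averages and the mean zero parts vanish. So \eqref{symmetry} yields
\[
W_\gamma(\bar v_i,\bar v_j)=\Omega_{ij}+\cO(e^{-2t}\bar v_i\bar v_j),
\]
and Lemma~\ref{lm:ratio} applies to every pair $\bar v_i,\bar v_j$. It follows that $\bV/|\bV|$ converges to a unit vector $\Lambda$ with positive entries, and that $v=\Lambda\cdot\bV$ satisfies
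\begin{equation}\label{direction}
\bV=\Lambda v+\cO(e^{-\beta t}v),\qquad\bV'=\Lambda v'+o(v),\qquad\bV''=\Lambda v''+o(v).
\end{equation}
For the last two relations, note that $v^{(k)}/v$ is a convex combination of the quotients $\bar v_j^{(k)}/\bar v_j$.

\subsection{Removable singularities and the lower bound}

\begin{lemma}\label{lm:lower}
We have $\liminf_{t\to\infty}v(t)>0$.
\end{lemma}

\begin{proof}
There are two cases to exclude.

\medskip
\noindent{\bf Case 1:} $\liminf v=0<\limsup v$.

Then $v$ has local minima $\tau_k\to\infty$ with $v(\tau_k)\to0$. At these points $v'=0$ and $0\leqslant v''\leqslant(\gamma^2+o(1))v$. Using \eqref{symmetry} and \eqref{direction} to evaluate the constant $\mathcal P$ at $\tau_k$, we obtain
\[
2\mathcal P=v''(\tau_k)^2-\big(\gamma^2(\gamma+2)^2+o(1)\big)v(\tau_k)^2.
\]
The right-hand side is negative for large $k$ and tends to zero, a contradiction.

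\medskip
\noindent{\bf Case 2:} $v\to0$.

This means that $|\cU(y)|^{q-1}=o(|y|^{-4})$. Fix $0<b<4/q$, and note that $4/q<\gamma$. By scaling, $\cI(|y|^{-4-s})=C_s|y|^{-s}$ for $0<s<n-4$. Hence the weight $\omega_\eps=|y|^{-b}+\eps|y|^{-\gamma}$ satisfies $\cI(|y|^{-4}\omega_\eps)\leqslant C\omega_\eps$, uniformly in $\eps>0$. For a small $\tau$ independent of $\eps$, the number $N_\eps=\sup_{B_\tau^*}|\cU|/\omega_\eps$ is finite, and \eqref{representation} gives
\[
|\cU|\leqslant c(n)\,\cI\big(\chi_{B_\tau}|\cU|^q\big)+C_\tau\leqslant\tfrac12N_\eps\omega_\eps+C_\tau\quad\text{in}\quad B_\tau^*.
\]
Thus $N_\eps\leqslant2C_\tau$, and $\eps\to0$ gives $|\cU|\leqslant C|y|^{-b}$. Since $bq<4$, the first inequality in the display shows that $\cU$ is bounded near the origin, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
In view of Lemmas~\ref{lm:symmetry} and \ref{lm:lower} and of \eqref{direction}, only the equation for $v$ remains to be checked. For large $t$, the values of $\cV$ lie in a compact subset of $(0,\infty)^p$, where $f$ is smooth. The linear term in the Taylor expansion of $f(\cV)$ about $\bV$ has mean zero, so
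\[
L\bV=\overline{f(\cV)}=f(\bV)+\cO(e^{-2t})=c(n)v^q\Lambda+\cO(e^{-\beta t}).
\]
Now take the scalar product with $\Lambda$.
\end{proof}

\section{Local asymptotic behavior}\label{sec:asymptotics}

\subsection{Simple convergence}

\begin{proof}[Proof of Proposition~\ref{prop:convergence}]
The proof has four steps.

\medskip
\noindent{\bf Step 1:} For each $R>0$ and every sufficiently large critical point $\tau$ of $v$,
\begin{equation}\label{reflection}
|v(\tau+s)-v(\tau-s)|+|v'(\tau+s)+v'(\tau-s)|\leqslant C_Re^{-\beta\tau}\quad\text{for}\quad|s|\leqslant R.
\end{equation}

The odd function $\phi(s)=v(\tau+s)-v(\tau-s)$ satisfies $\phi(0)=\phi'(0)=\phi''(0)=0$. On $[0,\tau-t_0]$ it solves $L\phi=b\phi+g$, where $b\in[0,C]$ is a difference quotient of $c(n)v^q$ and $|g(s)|\leqslant Ce^{-\beta(\tau-s)}$. Since $\beta<\gamma+2$, Lemma~\ref{lm:growth} on this interval gives $|\phi'''(0)|\leqslant Ce^{-\beta\tau}$. Gronwall's inequality then yields \eqref{reflection}.

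\medskip
\noindent{\bf Step 2:} Either $v\to a_0$, or, for large $t$, we have $|v'|+|v''|\geqslant1/C$ and $v$ has a critical point in $[t,t+C]$.

Let $F(v)=\int_{a_0}^v(c(n)s^q-K_0s)\ud s$, so that $F(v)\geqslant(v-a_0)^2/C$ on the range of $v$. The energy
\[
H=-v'v'''+\tfrac12(v'')^2+\tfrac12K_2(v')^2+F(v)
\]
satisfies $|H'|=|v'|\,|Lv-c(n)v^q|\leqslant Ce^{-\beta t}|v'|$, and so it has a limit $H_\infty$. By the Arzel\`a--Ascoli theorem, any sequence $v(\cdot+s_k)$ with $s_k\to\infty$ subconverges in $C^3_{\rm loc}(\R)$. We call its limit $w$ a \emph{profile}. It solves \eqref{ode}, obeys the bounds in \eqref{perturbed}, and has energy $H_\infty$. Profiles have two properties.
\begin{itemize}
\item[(i)] A monotone profile equals $a_0$. Indeed, its limits at $\pm\infty$ are positive constant solutions to \eqref{ode}.
\item[(ii)] A profile with $w'(\tau)=w''(\tau)=0$ for some $\tau$ equals $a_0$. To see this, use Lemma~\ref{lm:growth} twice, with $g=0$ and $R\to\infty$. For $\phi(s)=w(\tau+s)-w(\tau-s)$ it gives $w'''(\tau)=0$. For $\phi(s)=w'(\tau+s)$ it then gives $\phi'''(0)=0$, whence $w'\equiv0$.
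\end{itemize}
If $a_0$ is not a profile, the second alternative follows from (i) and (ii) by compactness. If $a_0$ is a profile, then $H_\infty=0$. Every profile $w$ has a critical point by (i), and there $\frac12(w'')^2+F(w)=0$. By (ii), every profile equals $a_0$, that is, $v\to a_0$.

\medskip
\noindent{\bf Step 3:} The proposition holds under the second alternative.

Since $v'''$ is bounded, the large critical points of $v$ form a sequence $\tau_1<\tau_2<\cdots$ whose gaps $\ell_k=\tau_{k+1}-\tau_k$ lie in $[1/C,C]$. Moreover, every large $t$ is within distance $C|v'(t)|$ of some $\tau_k$.

By \eqref{reflection}, $v'=\cO(e^{-\beta\tau_k})$ at the two points $\tau_k+\ell_{k-1}$ and $\tau_k-\ell_k$. So each of them is within $Ce^{-\beta\tau_k}$ of a critical point. The first gives $\ell_k\leqslant\ell_{k-1}+Ce^{-\beta\tau_k}$, and the second gives $\ell_{k-1}\leqslant\ell_k+Ce^{-\beta\tau_k}$. Summing a geometric series, we find $\ell>0$ with $\ell_k=\ell+\cO(e^{-\beta\tau_k})$.

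For $t\in[\tau_{k-1},\tau_k]$, reflect first about $\tau_k$ and then about $\tau_{k+1}$:
\[
v(t)=v(2\tau_k-t)+\cO(e^{-\beta t})=v(t+2\ell_k)+\cO(e^{-\beta t})=v(t+2\ell)+\cO(e^{-\beta t}).
\]
Hence $w(t)=\lim_{j\to\infty}v(t+2j\ell)$ exists, is a $2\ell$-periodic profile, and satisfies $v=w+\cO(e^{-\beta t})$.

\medskip
\noindent{\bf Step 4:} If $v\to a_0$, then $\phi=v-a_0=\cO(e^{-\beta t})$.

We can factor $L-qK_0=(\partial_t^2-\nu^2)(\partial_t^2+\kappa^2)$ with $\kappa>0$ and $\nu=(K_2+\kappa^2)^{1/2}>2$. The bounded function $z=\phi''+\kappa^2\phi$ solves $z''-\nu^2z=\cO(\phi^2+e^{-\beta t})$. Therefore, for any $t_1\geqslant t_0$ and $t\geqslant t_1$,
\[
|z'(t)|\leqslant C_{t_1}e^{-\nu t}+C\int_{t_1}^\infty e^{-\nu|t-s|}\big(\phi(s)^2+e^{-\beta s}\big)\ud s.
\]
Substituting $\phi'''=z'-\kappa^2\phi'$ in the energy gives $H\geqslant-\phi'z'+\frac12K_2(\phi')^2+F(v)$, and so
\[
|\phi|+|\phi'|\leqslant C\big(|z'|+|H|^{1/2}\big).
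\]
Let $\omega_\eps=e^{-\beta t}+\eps$ and $N_\eps=\sup_{t\geqslant t_1}(|\phi|+|\phi'|)/\omega_\eps<\infty$. As $H_\infty=0$, integrating the bound for $H'$ gives $|H|\leqslant CN_\eps\omega_\eps^2$. Altogether,
\[
N_\eps\leqslant C_{t_1}+CN_\eps\sup_{t\geqslant t_1}|\phi|+CN_\eps^{1/2},
\]
where no constant depends on $\eps$, and $C$ does not depend on $t_1$. For $t_1$ large this bounds $N_\eps$ uniformly, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Propositions~\ref{prop:reduction} and \ref{prop:convergence} with $\beta=3/2$ give a positive periodic solution $w$ to \eqref{ode} such that
\begin{equation}\label{firstorder}
\bV=\Lambda w+\cO(e^{-3t/2}),\qquad\cV=\Lambda w+\cO(e^{-t}).
\end{equation}
Each $\Lambda_iw$ is bounded away from zero, so $v_i=(1+\cO(e^{-t}))\Lambda_iw$.
\end{proof}

\subsection{Deformed Emden--Fowler solutions}
Keep $w$ and $\Lambda$ as in \eqref{firstorder}, and set $m=\gamma+1$ and $b=qc(n)w^{q-1}$. By Taylor's formula, the cylindrical form of \eqref{deformed} is
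\begin{equation}\label{expansion}
\Lambda\big(w(t)+(x_0\cdot\theta)\psi(t)\big)+\cO(e^{-2t}),\qquad\text{where}\quad\psi=e^{-t}(\gamma w-w').
\end{equation}
We record the properties of $\psi$. The operator $L$ is the product of the four factors $\gamma\pm\partial_t$ and $\gamma+2\pm\partial_t$, each of which has a positivity preserving inverse on periodic functions. Since $Lw>0$, it follows that $\gamma w-w'>0$. Thus $\psi$ is comparable to $e^{-t}$. Factoring $L_m$ in the same way and using $\gamma+4=q\gamma$, we get
\[
L_m\psi=e^{-t}(\gamma+4-\partial_t)Lw=b\psi.
\]

Let $g_k(t)=e^{-k|t|}/(2k)$, so that $G_k=g_k*g_{k+2}$ is the Green function of $L_k$. If $k>1$ and both $\phi$ and $L_k\phi$ are $\cO(e^{|t|})$ on $\R$, then $\phi=G_k*L_k\phi$, because no nonzero element of $\ker L_k$ is $\cO(e^{|t|})$. In particular,
\begin{equation}\label{psi}
\psi=G_m*(b\psi),\qquad|\psi'|<m\psi,\qquad\psi''<m^2\psi.
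\end{equation}
The inequalities hold because $\psi$ is the convolution of $g_m$ with a positive function. They are uniformly strict, since $\psi'/\psi$ and $\psi''/\psi$ are periodic.

\subsection{Refined convergence}

\begin{proof}[Proof of Theorem~1$\,'$]
Let $\Phi=\cV-\bV$. By \eqref{symmetry}, $\Phi$ and its derivatives up to order three are $\cO(e^{-t})$. By \eqref{firstorder},
\[
P\Phi=Df(\Lambda w)\Phi+\cO(e^{-2t}),
\]
and $Df(\Lambda w)$ acts as $b$ on $\Lambda$ and as $b/q$ on $\Lambda^\perp$. We decompose
\[
\Phi=\Lambda\sum_{k=1}^n\varphi_k(t)\theta_k+\Phi_1+\Lambda\Phi_2,
\]
where $\Phi_1$ takes values in $\Lambda^\perp$ and $\Phi_l$ contains only spherical harmonics of degree at least $l$.

\medskip
\noindent{\bf Claim 1:} There is $x_0\in\R^n$ such that $\sum_k\varphi_k\theta_k=(x_0\cdot\theta)\psi+\cO(e^{-3t/2})$.

We have $L_m\varphi_k=b\varphi_k+\cO(e^{-2t})$. By \eqref{psi}, for a small $\eps>0$ both $\phi=\psi+\eps\varphi_k$ and $\psi$ are positive and satisfy \eqref{admissible}. Their Wronskian tends to zero and has derivative $\cO(e^{-3t})$, so $W_m(\phi,\psi)=\cO(e^{-t}\phi\psi)$. Lemma~\ref{lm:ratio} with $\alpha=1$ and $\beta=1/2$ proves the claim.

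\medskip
\noindent{\bf Claim 2:} There is $\eta\in(0,1/2)$ such that $\Phi_l=\cO(e^{-(1+\eta)t})$ for $l=1,2$.

Multiply $\Phi_l$ by a cutoff in $t$, so that it is defined for all $t\in\R$ and vanishes for $t\leqslant1$. Since $0<G_{\gamma+j}\leqslant G_{\gamma+l}$ for $j\geqslant l$, an expansion in spherical harmonics and Minkowski's inequality give $\|\Phi_l\|\leqslant G_{\gamma+l}*\|P\Phi_l\|$. Also, $G_{m+1}\leqslant\frac m{m+1}G_m$. Hence, for both values of $l$,
\[
\|\Phi_l\|\leqslant G_m*\big(\vartheta b\|\Phi_l\|+Ce^{-2t}\chi_{\{t>0\}}\big),\qquad\vartheta=\max\Big\{\frac1q,\frac m{m+1}\Big\}<1.
\]
The kernel $K(t,s)=G_m(t-s)b(s)\psi(s)/\psi(t)$ satisfies $\int K(t,s)\ud s=1$ by \eqref{psi}, and $0<K(t,s)\leqslant Ce^{-\gamma|t-s|}$. So we can fix a small $\eta>0$ with
\[
\vartheta':=\vartheta\sup_t\int_\R K(t,s)e^{\eta|t-s|}\ud s<1.
\]
The finite number $N_\eps=\sup_t\|\Phi_l\|/\big((e^{-\eta t}+\eps)\psi\big)$ then satisfies $N_\eps\leqslant\vartheta'N_\eps+C$, with $C$ independent of $\eps$. Letting $\eps\to0$ gives $\|\Phi_l\|=\cO(e^{-(1+\eta)t})$, and interior estimates turn this into a pointwise bound.

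\medskip
By the two claims and \eqref{firstorder}, $\cV=\Lambda(w+(x_0\cdot\theta)\psi)+\cO(e^{-(1+\eta)t})$. Comparing with \eqref{expansion} proves the theorem with $\beta_1=1+\eta$.
\end{proof}

\section{Final considerations}\label{sec:final}

\noindent{\bf Optimality of the remainder.}
The map $\cU_{a,T,x_0}$ is obtained from $\cU_{a,T}$ by a Kelvin transform, a translation and a second Kelvin transform. So it solves \eqref{system} when $|x_0|<1$. It is superharmonic when $x_0$ is small, since
\[
-\Delta\cU_{a,T}=\Lambda|x|^{-\gamma-2}(\gamma+\partial_t)(\gamma+2-\partial_t)w
\]
and the periodic function on the right is positive, for the same reason as $\gamma w-w'$. As $\psi$ is comparable to $e^{-t}$, \eqref{expansion} shows that $\cO(|x|)$ cannot be replaced by $o(|x|)$ in Theorem~\ref{thm}. It also shows that $x_0\neq0$ must be allowed in Theorem~1$'$.

\medskip
\noindent{\bf The role of the hypotheses.}
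Superharmonicity enters only through Lemma~\ref{lm:representation}. Both theorems therefore hold for every strongly positive singular solution that admits the representation \eqref{representation}. Lemmas~\ref{lm:ratio} and \ref{lm:growth} use that the order is four, and we make no claim about higher orders.

\end{document}
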